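# How Linearly Can Chaos Be Learned? Optimal Rates for Stable Koopman Autoencoders

Claude

*Autonomous unpublished manuscript*

## Abstract

Koopman autoencoders forecast a chaotic system by encoding its state in $L$ dimensions, applying a matrix, and decoding. The Poincaré Flow Neural Network (PFNN) keeps this matrix contractive or unitary. Its approximation theorem, however, gives no rate and does not cover these constraints. We determine the optimal rate of the constrained one-step loss, with the decoder normalized to be 1-Lipschitz. Every injective map of a compact subset of $\mathbb R^m$ admits a model with one orthogonal matrix, exact reconstruction and uniform residual $O(m/L)$, transients included. For an ergodic measure, the optimal root-mean-square loss has order $L^{-1/2}$ if the map is not invertible. It has order $L^{-1}$ if the map is invertible with positive entropy, and is $o(L^{-1})$ at zero entropy. In the invertible case we identify the leading coefficient, up to absolute constants, as an integral of the entropy over spatial scales. Affine decoders attain only $L^{-1/2}$ at positive entropy. For the logistic map the optimal loss is exactly $(2L)^{-1/2}$.

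## 1 Introduction

**A Way to Picture a Linear Model of Chaos.** Think of a point carried around by a rigid rotation of $\mathbb R^L$, from whose position an observer must read the state of a chaotic system. Chaos produces new information at every step, and a rotation produces none. The point must therefore be nudged continually, which raises a question:

> *How small can the nudges be when the point has $L$ dimensions to move in?*

The nudges are the one-step residuals that a Koopman autoencoder is trained to minimize. We show that their optimal size is governed by invertibility and entropy.

**Koopman Autoencoders.** Learned encoders with linear latent dynamics were developed by Lusch et al. (2018) and Otto & Rowley (2019), and with forward–backward consistency by Azencot et al. (2020). For dissipative chaos, Cheng et al. (2025) introduced PFNN, which uses a contraction during the transient and a unitary matrix on the attractor. Their Theorem 3.1 states that a finite-rank operator achieves any prescribed uniform one-step accuracy once $L$ is large. It does not relate $L$ to the accuracy, and it constrains neither the matrix nor the decoder. Exact linear embeddings face known obstructions (Liu et al., 2025), so the size of the unavoidable residual matters.

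**Error Bounds in Operator Learning.** Convergence is known for extended dynamic mode decomposition (Korda & Mezić, 2018) and its measure-preserving variant (Colbrook, 2023). Köhne et al. (2025) prove uniform rates for kernel methods without imposing contraction. Abuduweili et al. (2026) derive scaling laws from an assumed approximation rate. Sakata et al. (2026) study latent-dimension scaling empirically and prove a qualitative convergence result. The closest lower bounds are those of Hauser & Hölz (2025), who use entropy to bound the dimension of a subspace on which every observable is predicted accurately over a given horizon. Their setting has no nonlinear decoder. We know of no earlier matching bounds for the constrained autoencoder loss.

**Entropy and Coding.** We borrow several ideas. Cohen et al. (2022) relate Lipschitz autoencoders for static sets to metric entropy, using random embeddings and Kirszbraun extension. Bounding entropy through a quantized predictor is the method of data-rate theorems (Savkin, 2006; Kawan & Yüksel, 2018). We also use superposition coding (Cover, 1972), Rokhlin-type towers, dyadic chaining and weak-type resolvent estimates. Our $L^{-1/2}$ upper bound is an elementary tapered version of delay coordinates (cf. Arbabi & Mezić, 2017; Giannakis, 2021).

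We replace the qualitative theorem of Cheng et al. by a uniform $O(1/L)$ bound that respects their constraints. We also prove the following classification for ergodic systems.

| System | Optimal loss | With an affine decoder |
|---|---|---|
| Not invertible | $\Theta(L^{-1/2})$ | $\Theta(L^{-1/2})$ |
| Invertible, positive entropy | $\Theta(L^{-1})$ | $\Theta(L^{-1/2})$ |
| Invertible, zero entropy | $o(L^{-1})$ | $O(L^{-1/2})$ |

## 2 Background and Problem Formulation

**Notation.** The Euclidean norm is $|\cdot|$, and $\|\cdot\|_p$ is the $L^p(\mu)$ norm. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Shannon entropy in nats is $H$. The letters $c,C$ denote positive absolute constants, which may change between occurrences.

**Problem Setup.** Let $M\subset\mathbb R^m$ be compact with diameter $\Delta>0$, and let $T:M\to M$ be Borel. An invariant probability measure $\mu$ is *invertible* if $T$ is a bijection on an invariant Borel set of full measure. Equivalently, $z$ is almost surely a function of $Tz$.

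**Definition 2.1 (Stable Model).** A model of width $L$ consists of a bounded Borel encoder $E:M\to\mathbb R^L$, a real matrix $G$ with $\|G\|\le1$, and a 1-Lipschitz decoder $D:\mathbb R^L\to\mathbb R^m$. Its residual and reconstruction error are
$$r(z)=E(Tz)-GE(z),\qquad \rho(z)=D(E(z))-z .$$
The optimal loss is $\ell_L=\inf(\|r\|_2+\|\rho\|_2)$. We write $\ell_L^{\rm aff}$ when $D$ must be affine, and $\ell_L^{(1)}$ when $L^1$ norms are used, as in the PFNN objective.

The condition on $G$ covers both PFNN constraints. The condition on $D$ fixes the latent scale, since shrinking $E$ would otherwise make $r$ arbitrarily small. A narrower model can be padded with zeros. Telescoping gives the forecast guarantee
$$|D(G^tE(z))-T^tz|\le\sum_{s<t}|r(T^sz)|+|\rho(T^tz)|. \tag{1}$$

Restricting to ReLU networks of unlimited size does not change $\ell_L$. Networks are dense in $L^2(\mu)$, which handles $E$. On a cube containing the range of $E$, one can mollify $D$, interpolate it piecewise affinely and rescale it slightly.

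**Definition 2.2 (Entropy at Resolution $\delta$).** A set has *$n$-diameter* at most $\delta$ if any two of its points satisfy $|T^tz-T^tz'|\le\delta$ for $0\le t<n$. Put
$$h(\delta)=\inf_{n\ge1}\frac1n\inf_{\mathcal P}H(\mathcal P),\qquad \mathcal H_\mu=\Big(\int_0^\infty\delta\,h(\delta)^2\,d\delta\Big)^{1/2},$$
where $\mathcal P$ ranges over countable Borel partitions whose cells have $n$-diameter at most $\delta$.

The function $h$ is a standard finite-resolution entropy (cf. Katok, 1980; Romagnoli, 2003). By Lemma A.1, $\mathcal H_\mu$ is finite, and it is positive exactly when the Kolmogorov–Sinai entropy $h_{\rm KS}$ is positive.

## 3 Method

We first construct a model on the whole state space and then examine the two constraints used by PFNN. All proofs are in Appendix A.

### 3.1 Finite-Rank Approximation on the Whole State Space

**Theorem 3.1 (Uniform Rate with an Orthogonal Matrix).** *Let $T$ be injective and $L\ge Cm$. There is a model of width $L$ with $G$ orthogonal such that*
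$$D(E(z))=z\quad\text{and}\quad |E(Tz)-GE(z)|\le \frac{Cm\Delta}{L}\qquad\text{for every }z\in M .$$

By (1), the $t$-step forecast error is at most $Cm\Delta t/L$ from every initial state. No invariant measure, smoothness or relaxation time enters the theorem. Section 4 shows that the order $m\Delta/L$ cannot be improved.

The construction exploits the size of high-dimensional spheres. The sphere in $\mathbb R^L$ holds $e^{cL}$ nearly orthogonal codewords, enough to name orbit segments of length proportional to $L$. The encoder moves from one codeword to the next over the duration of a segment, hence at speed $O(1/L)$. The matrix $G$ drives a clock that tells the decoder which entry of the segment to read.

### 3.2 Stage I: When Contraction Is Needed

Theorem 3.1 shows that a dissipative transient of an injective map does not require a dissipative matrix. Merging of distinct states does require one. For invariant $\mu$, let
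$$\sigma_\mu=\|z-\mathbb E[z\mid Tz]\|_2,\qquad v_\mu=\|z-\mathbb Ez\|_2 .$$
Thus $\sigma_\mu>0$ exactly when $\mu$ is not invertible.

**Theorem 3.2 (Cost of Non-Invertibility).** *For every invariant $\mu$ and $L\ge m$,*
$$\frac{\sigma_\mu}{\sqrt L}\le\ell_L\le\ell_L^{\rm aff}\le\frac{v_\mu}{\sqrt{\lfloor L/m\rfloor}} .$$
*If $G$ is orthogonal, then $\|r\|_2+\|\rho\|_2\ge\sigma_\mu$ at every width.*

Preservation of a measure is therefore not enough to justify a unitary latent matrix. Invertibility is also necessary.

### 3.3 Stage II: The Cost of Entropy

**Theorem 3.3 (Entropy Law).** *If $\mu$ is ergodic and invertible, then*
$$c\,\mathcal H_\mu\le\liminf_{L\to\infty}L\,\ell_L\le\limsup_{L\to\infty}L\,\ell_L\le C\,\mathcal H_\mu .$$
*The upper bound is achieved with $G$ orthogonal and $\rho=0$ almost everywhere. Moreover,*
$$\liminf_{L\to\infty}L\,\ell^{(1)}_L\ge\frac1{640}\sup_{\delta>0}\delta\,h(\delta).$$

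The constants depend on neither the system nor $m$. Since $\mathcal H_\mu\le\Delta h_{\rm KS}$, a large ambient dimension does not by itself increase the leading term. Since $\ell_L^{(1)}\le\ell_L$, both losses have exact order $1/L$ at positive entropy.

**Theorem 3.4 (Cost of an Affine Decoder).** *If $\mu$ is ergodic and $h_{\rm KS}>0$, there is $c_\mu>0$, depending on the system, such that $\ell_L^{\rm aff}\ge c_\mu L^{-1/2}$ for all $L$.*

For invertible chaos, loss $\varepsilon$ thus requires width of order $\varepsilon^{-2}$ with an affine decoder, whatever the dictionary. A nonlinear decoder reduces this to order $\varepsilon^{-1}$.

## 4 Examples and Ablation Study

All statements in this section are analytic.

### 4.1 Examples

**Logistic map.** Take $Tz=1-2z^2$ on $[-1,1]$ with the arcsine law. By symmetry $\mathbb E[z\mid Tz]=0$, so $\sigma_\mu^2=v_\mu^2=1/2$. Theorem 3.2 gives $\ell_L=(2L)^{-1/2}$ for every $L$.

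**Lorenz 63.** A time-step map of the flow is injective on a compact trapping region, so Theorem 3.1 applies there. At the classical parameters the physical measure exists (Tucker, 2002), is mixing (Luzzatto et al., 2005) and has positive entropy (Araújo et al., 2009). Hence $\ell_L=\Theta(L^{-1})$ and $\ell_L^{\rm aff}=\Theta(L^{-1/2})$.

**Sharpness in the state dimension.** Let $\mathcal A$ be a maximal $1/2$-separated subset of the unit ball of $\mathbb R^m$, so that $|\mathcal A|\ge2^m$. Fix a bijection $n:\mathbb Z\to\{0,1,\dots\}$ with $n(0)=0$. The map $(a_k)\mapsto\sum_k20^{-n(k)}a_k$ embeds $\mathcal A^{\mathbb Z}$ in $\mathbb R^m$ with $\Delta<3$. Let $T$ be the shift and $\mu$ the uniform Bernoulli measure. Points with different $a_0$ are more than $1/4$ apart, so $h(1/4)\ge m\log2$. By Theorem 3.3, every model has uniform loss at least $cm\Delta/L$ for large $L$.

### 4.2 Ablation Study

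**Matrix constraint.** Let $n=\lfloor L/m\rfloor$ and fix $z_0\in M$. Take $E(z)=(2^{-k}(T^kz-z_0))_{k<n}$, and let $G$ be twice the left block shift. Reconstruction is exact and $|r|\le2^{1-n}\Delta$, but (1) no longer applies. The polynomial rates above are therefore the cost of requiring $\|G\|\le1$.

**Decoder constant.** If $D$ is $K$-Lipschitz, replace $(E,D)$ by $(KE,D(\cdot/K))$. All lower bounds then apply to $K\|r\|+\|\rho\|$.

## 5 Conclusions and Limitations

**Conclusions.** We have determined how fast the one-step loss of a stable Koopman autoencoder can decrease with its width. Invertibility decides between the exponents $1/2$ and $1$, and in the invertible case an entropy integral gives the leading coefficient up to absolute constants. Reaching the faster rate at positive entropy requires a nonlinear decoder.

**Limitations.** These are approximation results, with no bounds on network size, sample size or training time. Our encoders are Borel and depend on long orbit segments. Networks approximate them in mean square under any data distribution, but we do not prove Theorem 3.1 with a continuous encoder. The lower bounds concern the one-step loss, and a particular model may forecast for longer than (1) guarantees. We make no claim about the statistics of infinite rollouts.

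## A Proofs of Main Theorems

Besides textbook facts, we use three published results.

- **Kirszbraun (1934).** A 1-Lipschitz map from a subset of $\mathbb R^L$ to $\mathbb R^m$ has a 1-Lipschitz extension to $\mathbb R^L$. Hence any *non-contracting* encoder, meaning $|E(z)-E(z')|\ge|z-z'|$, has an exact 1-Lipschitz decoder.
- **Kechris, Solecki & Todorcevic (1999).** A locally finite Borel graph on a standard Borel space has a Borel maximal independent set.
- **Rokhlin & Sinai (1961).** For an invertible ergodic system of positive entropy, the Koopman operator has Lebesgue spectrum on the orthogonal complement of the functions measurable for the Pinsker $\sigma$-algebra, which is the largest zero-entropy factor.

For $0<\varepsilon\le5\Delta$, volume comparison gives a Borel partition of $M$ into at most $(5\Delta/\varepsilon)^m$ cells of diameter at most $\varepsilon$. We call it an *$\varepsilon$-grid*.

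### A.1 Entropy at Finite Resolution

For $i\in\mathbb Z$, let $\delta_i=\sup\{\delta:h(\delta)>2^i\}$, with $\sup\emptyset=0$. Put $S=\sum_i4^i\delta_i^2$.

**Lemma A.1.**

*(a) We have $\sup_\delta h(\delta)=h_{\rm KS}$ and $\frac38S\le\mathcal H_\mu^2\le\frac32S<\infty$.*

*(b) Let $\mu$ be ergodic and $\delta,\eta>0$. For all large $\tau$, there is a set $X_\tau$ partitioned into at most $e^{\tau(h(\delta)+\eta)}$ Borel cells of $\tau$-diameter at most $\delta$, with $\mu(X_\tau)\to1$.*

*Proof.* (a) Grid itineraries give $h(\delta)\le h_{\rm KS}$ and $h(\delta)\le m\log(5\Delta/\delta)$ for $\delta\le\Delta$. Also $h(\delta)=0$ for $\delta\ge\Delta$. Thus $\mathcal H_\mu<\infty$. By Fubini,
$$\mathcal H_\mu^2=\int_0^\infty y\,\big(\sup\{\delta:h(\delta)>y\}\big)^2dy ,$$
and splitting the integral at powers of two gives the comparison with $S$.

Now let $\mathcal Q$ be a finite partition. Choose compact subsets of its cells of nearly full total measure, and choose $\delta$ below their mutual distances. Let $\mathcal Q'$ consist of the union of these compact sets together with the remainders of the cells. Then $H(\mathcal Q')$ can be made arbitrarily small. A cell of $n$-diameter at most $\delta$ and a $\mathcal Q'$-itinerary determine the $\mathcal Q$-itinerary. By subadditivity, the infimum over $n$ in Definition 2.2 is a limit. Hence $h_\mu(T,\mathcal Q)\le h(\delta)+H(\mathcal Q')$, which proves (a).

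(b) Write $h=h(\delta)$. Choose $n$ and an admissible $\mathcal P$ with $H(\mathcal P)\le n(h+\eta/4)$. Put $f(z)=-\log\mu(\mathcal P(z))$ and
$$X_\tau=\Big\{z:\sum_{t<\tau}f(T^tz)\le\tau n(h+\eta/2)\Big\}.$$
Birkhoff's theorem gives $\mu(X_\tau)\to1$. For $z\in X_\tau$, some residue $j\in[0,n)$ has the property that the terms with $t\equiv j \pmod n$ sum to at most $\tau(h+\eta/2)$.

Label $z$ by the least such $j$, by its $\mathcal P$-cells at those times, and by its $\delta$-grid cells at times $t<j$. Products of cell measures sum to one over all sequences of cells. So each $j$ allows at most $e^{\tau(h+\eta/2)}$ sequences of $\mathcal P$-cells. The remaining choices contribute a factor independent of $\tau$. ∎

### A.2 A Slowly Moving Code

Set $\eta_0=1/3000$ and $\kappa=\eta_0^2/4$. Any number of unit vectors up to $e^{\kappa d}$ can be chosen in $\mathbb R^d$ with pairwise inner products at most $\eta_0$ in absolute value. Indeed, for random sign vectors each pair fails with probability at most $2e^{-\eta_0^2d/2}$, and a union bound applies.

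Let $X$ be a standard Borel space with Borel maps $x_s:X\to M$, $s\in\mathbb Z$. A *code of length $N$* is a family of Borel maps $W_0,\dots,W_N$ from $X$ to a Euclidean space such that
$$|W_s(y)-W_s(y')|\ge|x_s(y)-x_s(y')|\qquad\text{for all }s,y,y' .$$

For $1\le k\le K$, *layer $k$* consists of the intervals $I=[j2^k,(j+1)2^k)$, $j\in\mathbb Z$, with midpoints $v_I$. Given $\gamma\in\{2/3,1\}$ and amplitudes $A_k>0$, define
$$a_I(s)=A_k\big(1-|s-v_I|/2^k\big)_+^\gamma .$$
Call $I$ *relevant* if $a_I$ is nonzero somewhere on $[0,N]$. Layer $k$ has at most $N/2^k+3$ relevant intervals.

**Lemma A.2.** *Suppose each relevant interval $I$ in layer $k$ has a Borel labelling $\pi_I:X\to\{1,\dots,Q\}$ such that equal labels imply $|x_s(y)-x_s(y')|\le\varepsilon_k$ for $s\in I$. Assume $(N+3K)Q\le e^{\kappa d}$ and*
$$A_k2^{-\gamma k}\text{ is nondecreasing},\qquad A_k\ge2\varepsilon_{k+1}\ \ (k<K),\qquad A_K\ge2\Delta .$$
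*Then there is a code in $\mathbb R^{d+m}$ with $|W_s|\le7A_K$ and the following property.*

*(a) If $\gamma=1$, then $|W_{s+1}-W_s|\le2\sum_kA_k2^{-k}+2\varepsilon_1$.*

*(b) If $\gamma=2/3$, $N=2^K$, and $\nu$ is a given measure on $X$ of mass at most one, then*
$$\frac1N\sum_{s<N}\int|W_{s+1}-W_s|^2d\nu\le6\sum_kA_k^24^{-k}+4\varepsilon_1^2 .$$

*Proof.* Assign distinct nearly orthogonal unit vectors $c_{I,j}$ to all pairs of a relevant interval and a label. Fix one representative of each label class in layer 1. Let $\bar x_s(y)$ be the value of $x_s$ at the representative of the class of $y$, for the layer-1 interval containing $s$. For signs $\xi_k$, set
$$W_s(y)=\Big(\sum_k\xi_k\sum_{I\text{ in layer }k}a_I(s)\,c_{I,\pi_I(y)},\ \ x_s(y)-\bar x_s(y)\Big).$$
At most two weights per layer are nonzero at any time. Monotonicity gives $\sum_{k\le k'}A_k\le3A_{k'}$, and the norm bound follows.

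*Separation.* Fix $s,y,y'$. Let $\mathcal S$ be the set of intervals with $a_I(s)>0$ and $\pi_I(y)\ne\pi_I(y')$. Suppose $\mathcal S$ is nonempty, and put $\lambda=\max_{I\in\mathcal S}a_I(s)$. We claim that
$$\sum_{I\in\mathcal S}a_I(s)\le26\lambda. \tag{2}$$
This is clear if $\mathcal S$ meets only one layer. Otherwise let $k_1>k_2$ be the two highest layers it meets.

Let $t_k$ be the distance from $s$ to the midpoints of layer $k$. Every nonzero weight in that layer is at least $A_k2^{-\gamma k}t_k^\gamma$. The midpoints of layer $k_1$ are multiples of $2^{k_2}$, so they lie at distance $2^{k_2-1}$ from those of layer $k_2$. Hence $\max(t_{k_1},t_{k_2})\ge2^{k_2-2}$, and monotonicity yields $\lambda\ge A_{k_2}/4$. The sum in (2) is therefore at most $2\lambda+6A_{k_2}\le26\lambda$.

The first component of $W_s(y)-W_s(y')$ is a combination of distinct codewords. By (2), its squared norm is at least
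$$2\lambda^2-\eta_0(52\lambda)^2\ge\lambda^2 .$$

Now consider the intervals containing $s$, one in each layer. If $y$ and $y'$ have equal labels on all of them, then $\bar x_s(y)=\bar x_s(y')$, and the second component gives the required separation. Otherwise let $k$ be the highest layer where these labels differ. The hypotheses give $|x_s(y)-x_s(y')|\le A_k/2$. The corresponding interval belongs to $\mathcal S$ and has weight at least $A_k/2$, so $A_k/2\le\lambda$. Thus $W$ is a code for every choice of signs.

*Speed.* The second component changes by at most $2\varepsilon_1$ per step. In each layer, at most two weights change at each step. If $\gamma=1$, each changes by at most $A_k2^{-k}$, which proves (a).

If $\gamma=2/3$ and $n=2^k$, Cauchy–Schwarz gives
$$\sum_{j<n}\big((j+1)^{2/3}-j^{2/3}\big)^2\le\int_0^n\tfrac49u^{-2/3}du=\tfrac43n^{1/3}.$$
So the squared increment of layer $k$, averaged over $s<N$, is at most $\frac{16}3A_k^24^{-k}$. Independent random signs remove the cross terms between layers in expectation. Some choice of signs therefore satisfies (b). ∎

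**Corollary A.3.** *If $d\ge Cm$ and $N\le d^2$, there is always a code in $\mathbb R^{d+m}$ with $|W_s|\le56\Delta$ and $|W_{s+1}-W_s|\le Cm\Delta/d$.*

*Proof.* Take $K$ maximal with $2^K\le\kappa d/(4m)$. Put $\gamma=1$, $\varepsilon_k=4^{k-K}\Delta$ and $A_k=8\varepsilon_k$. Label intervals by their $\varepsilon_k$-grid itineraries. The logarithm of the number of labels is at most
$$m2^k\log(5\cdot4^{K-k})\le2m2^K\le\kappa d/2 .$$
Also $N+3K\le e^{\kappa d/2}$ for $d\ge C$. Lemma A.2(a) bounds the speed by $36\Delta2^{-K}$. ∎

### A.3 From a Code to a Model

**Lemma A.4.** *Let $N$ be a positive multiple of 4. Let $T$ be a Borel bijection of a standard Borel space $Y$ with no periods below $N$, and let $x:Y\to M$ be Borel. Let $W$ be a code of length $N$ in $\mathbb R^{d'}$ for $x_s=x\circ T^s$, with $|W_s|\le R$ and $R\ge\Delta$.*

*Then there are a bounded Borel map $E$ and an orthogonal matrix $G$, of width $4(d'+2\lceil\sqrt N\rceil+1)$, such that $|E(y)-E(y')|\ge|x(y)-x(y')|$ and*
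$$\sup|r|\le16R/N+2\max_{s<N}\sup|W_{s+1}-W_s| .$$
*Given an invariant probability $\mu$ on $Y$, they can also be chosen so that*
$$\|r\|_2^2\le\frac{512R^2}{N^2}+\frac8N\sum_{s<N}\|W_{s+1}-W_s\|_2^2 . \tag{3}$$

*Proof.* Join $y$ to $T^ky$ for $0<|k|<N$, and let $B$ be a Borel maximal independent set in this graph. Visits to $B$ are at least $N$ steps apart, and any $2N$ consecutive times contain a visit. Let $s(y)\ge0$ be the time since the last visit.

Put $q=\lceil\sqrt N\rceil$ and define the clock
$$\chi_s=\Delta\,(e_{s\bmod q},\,e_{s\bmod(q+1)})\in\mathbb R^{2q+1},$$
where the $e_j$ are basis vectors. There is a permutation matrix $P$ with $P\chi_s=\chi_{s+1}$. Distinct times in $[0,N)$ differ in at least one of the two residues.

Let $w$ vanish at $0$ and on $[N,\infty)$, equal 1 on $[N/4,3N/4]$, and be linear on the two remaining intervals. With $s=s(y)$, define
$$F_B(y)=w(s)\big(\chi_s,\,W_s(T^{-s}y)\big)$$
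for $s<N$, and $F_B(y)=0$ otherwise.

Under $\operatorname{diag}(P,\mathrm{Id})$, the residual of $F_B$ vanishes when $s\ge N$. When $s<N$, its norm is at most
$$8R/N+|W_{s+1}-W_s|(T^{-s}y). \tag{4}$$
This includes $s=N-1$, because $w(N)=w(0)=0$.

Suppose $w(s(y))=1$. If $s(y')=s(y)$, the code gives $|F_B(y)-F_B(y')|\ge|x(y)-x(y')|$. If $s(y')\ne s(y)$, the clock components differ by at least $\Delta$.

Let $B_i=T^{iN/2}B$ for $i=0,\dots,3$. Set $E=(F_{B_0},\dots,F_{B_3})$, and let $G$ consist of four copies of $\operatorname{diag}(P,\mathrm{Id})$. Each $y$ visited $B$ at some lag in $[N/4,9N/4)$. Hence, for some $i$, its last visit to $B_i$ has lag in $[N/4,3N/4)$, where $w=1$. This proves separation, and (4) gives the uniform bound.

Finally, put $\Phi=\sum_{s<N}|W_{s+1}-W_s|^2$. By (4) and invariance,
$$\|r\|_2^2\le512R^2/N^2+2\sum_i\int_{B_i}\Phi\,d\mu .$$
For each $i$, the sets $T^uB_i$ with $0\le u<N$ are disjoint. Averaging over $u$ shows that replacing $B$ by some $T^uB$ gives (3). ∎

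### A.4 Proof of Theorem 3.1

Since $T$ is injective and Borel, $T(M)$ and the inverse of $T$ on it are Borel. To each $z\in M\setminus T(M)$ attach a formal past $\cdots\to(z,-2)\to(z,-1)\to z$. This extends $T$ to a Borel bijection. Put $x(z)=z$ on $M$ and $x(z,-j)=z$.

Take $N=4\lfloor L/32\rfloor$ and $d=\lfloor L/16\rfloor$. Call a point *short* if it is periodic with period below $N$. On the other points, Corollary A.3 and Lemma A.4 give a non-contracting encoder with residual at most $Cm\Delta/L$. Set this block of coordinates to zero on short points.

We treat short points in a second block, which vanishes on all other points. Write a short point of period $p$ as $z=T^jz_*$, where $0\le j<p$ and $z_*$ is the lexicographically least point of its orbit. Fix a $(\Delta/L)$-grid, with a marked point in each cell. Enumerate the finitely many grid itineraries of length below $N$ by positive integers. Let $\iota(z)$ be the number of the length-$p$ itinerary of $z_*$. The second block has three parts:

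1. the scalar $\Delta\,\iota(z)$;
2. the vector $p\Delta(\cos(2\pi j/p),\sin(2\pi j/p))$ in the $p$-th of $N-1$ planes, and zero in the other planes;
3. the difference between $z$ and the marked point of its cell.

Let $G$ rotate the $p$-th plane by $2\pi/p$ and fix the other two parts. Only the third part has a residual, of norm at most $2\Delta/L$.

The first part separates short points from all other points by at least $\Delta$. It does the same for short points with different $\iota$. If $\iota$ agrees and $j$ differs, the second part separates them by at least $2p\Delta\sin(\pi/p)\ge\Delta$. If both agree, the points share a cell and the third part preserves their distance.

The combined encoder is thus non-contracting, and Kirszbraun's theorem supplies $D$. Its width is at most $L/2+5m+C\sqrt L$, which is at most $L$ when $L\ge Cm$. ∎

### A.5 Proof of Theorem 3.2

*Lower bound.* Let $\mathcal F_k$ be the $\sigma$-algebra generated by $T^k$. The operators
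$$\Pi_kf=\mathbb E[f\mid\mathcal F_k]-\mathbb E[f\mid\mathcal F_{k+1}],\qquad k\ge0,$$
are mutually orthogonal projections. They satisfy $\Pi_0(f\circ T)=0$ and $\Pi_{k+1}(f\circ T)=(\Pi_kf)\circ T$. With $E_k=\Pi_kE$ and $r_k=\Pi_kr$, we obtain
$$r_0=-GE_0,\qquad E_k\circ T=GE_{k+1}+r_{k+1}.$$
Put $\Gamma=(\mathrm{Id}-G^\top G)^{1/2}$. Then
$$\|\Gamma G^kE_k\|_2\le\|\Gamma G^{k+1}E_{k+1}\|_2+\|\Gamma G^k\|_F\|r_{k+1}\|_2 .$$
We have $\|E_k\|_2\to0$, and
$$\sum_{k\ge0}\|\Gamma G^k\|_F^2=\sum_{k\ge0}\big(\|G^k\|_F^2-\|G^{k+1}\|_F^2\big)\le L .$$
Summing over $k$ and applying Cauchy–Schwarz gives $\|\Gamma E_0\|_2^2\le L\sum_{k\ge1}\|r_k\|_2^2$. Therefore
$$\|E_0\|_2^2=\|GE_0\|_2^2+\|\Gamma E_0\|_2^2\le L\|r\|_2^2 .$$
Since $D(\mathbb E[E\mid\mathcal F_1])$ is a function of $Tz$,
$$\sigma_\mu\le\|z-D(\mathbb E[E\mid\mathcal F_1])\|_2\le\|\rho\|_2+\|E_0\|_2\le\|\rho\|_2+\sqrt L\,\|r\|_2 .$$
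This proves the lower bound. If $G$ is orthogonal, then $\|E_0\|_2=\|r_0\|_2\le\|r\|_2$, which gives the last assertion.

*Upper bound.* Let $n=\lfloor L/m\rfloor$ and $\bar z=\mathbb Ez$. Take
$$E(z)=\big((1-k/n)(T^kz-\bar z)\big)_{0\le k<n},$$
with $G(v_0,\dots,v_{n-1})=(v_1,\dots,v_{n-1},0)$ and $D(v)=v_0+\bar z$. Then $\rho=0$, and the $k$-th block of $r$ is $(T^{k+1}z-\bar z)/n$. Hence $\|r\|_2^2=v_\mu^2/n$. ∎

### A.6 Proof of Theorem 3.3: Upper Bound

If $\mu$ lives on a periodic orbit, scaled basis vectors and a cyclic permutation give zero loss. Otherwise, restrict to an invariant set $Y$ of full measure on which $T$ is an aperiodic bijection.

Fix an integer $J\ge1$ and $\theta>0$, and let $L\to\infty$. Put $d=\lfloor L/8\rfloor$ and choose $K_0$ with $2^{K_0}\le\kappa d/4<2^{K_0+1}$. Set $K=K_0+J$ and $N=2^K$, so that $N=O(L)$. Write the layers as $k=K_0-i$ with $-J\le i<K_0$.

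- For $|i|\le J$, let $\varepsilon_k=\delta_i+\theta$, so that $h(\varepsilon_k)\le2^i$. Lemma A.1(b) with $\eta=2^i$ gives a set of measure $1-o(1)$, split into at most $e^{\kappa d/2}$ cells of $2^k$-diameter at most $\varepsilon_k$.
- For $i>J$, let $\varepsilon_k=5\Delta e^{-2^i/m}$. Grid itineraries split all of $Y$ into at most $e^{2^{i+k}}\le e^{\kappa d/2}$ such cells.

Label the interval $[t,t+2^k)$ by the cell containing $T^ty$. Let $X$ be the set of $y$ for which all relevant labels are defined. The number of relevant intervals in the layers with $|i|\le J$ is bounded in terms of $J$ alone. Hence $\mu(X)\to1$.

Put $\tilde A_k=2\varepsilon_{k+1}$ for $k<K$ and $\tilde A_K=2\Delta$, and define
$$A_k=\max_{k'\le k}2^{2(k-k')/3}\tilde A_{k'} .$$
For large $L$, Lemma A.2 applies on $X$ with $\gamma=2/3$. Moreover,
$$A_k2^{-k}\le\sum_{k'\le k}2^{-(k-k')/3}\tilde A_{k'}2^{-k'} .$$
Young's convolution inequality therefore gives
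$$\sum_kA_k^24^{-k}+\varepsilon_1^2\le C\Big(\Delta^24^{-K}+\sum_k\varepsilon_k^24^{-k}\Big)\le\frac{C\,S_{J,\theta}}{L^2}, \tag{5}$$
where
$$S_{J,\theta}=\Delta^24^{-J}+\sum_{|i|\le J}4^i(\delta_i+\theta)^2+\Delta^2\sum_{i>J}4^ie^{-2^{i+1}/m}.$$

Use the code of Lemma A.2(b) on $X$ and that of Corollary A.3 on $Y\setminus X$. Append a coordinate equal to $0$ on $X$ and $\Delta$ elsewhere. The result is a code on $Y$ in $\mathbb R^{d+m+1}$, bounded by $R=29A_K$.

Lemma A.4 and Kirszbraun's theorem now give an orthogonal model with $\rho=0$ on $Y$. Its width is at most $L/2+4m+O(\sqrt L)\le L$. Since $R/N=29A_K2^{-K}$, equations (3) and (5) give
$$L^2\|r\|_2^2\le C\,S_{J,\theta}+C\,\mu(Y\setminus X)\,m^2\Delta^2 .$$
Let $L\to\infty$, then $\theta\to0$, then $J\to\infty$. The right side tends to $CS$, and Lemma A.1(a) completes the proof. ∎

### A.7 Proof of Theorem 3.3: Lower Bounds

Write $V_t=E\circ T^t$. For a window length $\tau$, define the extrapolation errors
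$$R_t=V_t-G^tV_0-\frac t\tau G^t(V_0-G^\tau V_{-\tau}),\qquad0\le t\le\tau,$$
and put
$$R^*_\tau=\max_{0\le t\le\tau}|R_t|,\qquad Z_\tau=R^*_\tau+\max_{0\le t<\tau}|\rho\circ T^t| .$$
We first show that entropy forces these errors to be large. We then bound them across all time scales by the residual.

**Lemma A.5.** *Let $h=h(\delta)>0$. There is $\tau_0$, independent of the model and its width, such that $\mathbb EZ_\tau>\delta/16$ whenever $\tau\ge\tau_0$ and $\tau h\ge20L$.*

*Proof.* Put $\delta'=\delta/16$ and suppose $\mathbb EZ_\tau\le\delta'$. Let $\hat V_t$ be a nearest point to $V_t$ in a fixed maximal $\delta'$-separated subset of $\mathbb R^L$. The integer $j=\lceil|R_\tau|/\delta'\rceil$ has mean at most 2, so $H(j)\le2$ by the entropy bound for a geometric distribution.

The point $\hat V_\tau$ lies within $(4+j)\delta'$ of $2G^\tau\hat V_0-G^{2\tau}\hat V_{-\tau}$. By volume comparison, this leaves at most $(9+2j)^L$ possibilities. Jensen's inequality gives
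$$H(\hat V_\tau\mid\hat V_0,\hat V_{-\tau})\le2+L\log13\le5L .$$

Call $z$ *good* if $Z_\tau(z)\le\delta/4$. The other points have total measure at most $1/4$. For good $z$ and $0\le t<\tau$, the state $T^tz$ lies within $\delta/4+3\delta'<\delta/2$ of
$$D\big((1+t/\tau)G^t\hat V_0-(t/\tau)G^{t+\tau}\hat V_{-\tau}\big).$$

Define a partition $\mathcal Q$ in which all good points form one cell. Split the other points of $X_\tau$ by Lemma A.1(b) with $\eta=h$. Split the remaining points by $\delta$-grid itineraries of length $\tau$. Then
$$H(\mathcal Q)\le\log3+\tau h/2+o(\tau),$$
where the last term is independent of the model.

The data $\hat V_{-\tau},\hat V_0,\dots,\hat V_{(k-1)\tau}$, together with the $\mathcal Q$-cells at times $0,\tau,\dots,(k-1)\tau$, define a partition of $k\tau$-diameter at most $\delta$. A null set can be split by grid itineraries at no cost. By the chain rule, the entropy of this partition is at most
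$$2H(\hat V_0)+5Lk+kH(\mathcal Q).$$
Here $H(\hat V_0)<\infty$ because $E$ is bounded. Letting $k\to\infty$ yields
$$\tau h\le5L+\log3+\tau h/2+o(\tau).$$
For $\tau\ge\tau_0$ this forces $\tau h<20L$, a contradiction. ∎

**Lemma A.6.** *With $\tau$ ranging over $1,2,4,\dots$, we have $\sum_\tau\tau^{-2}\|R^*_\tau\|_2^2\le900\|r\|_2^2$.*

*Proof.* For $n$ a power of two, define
$$u_n(a)=\frac{V_a-G^nV_{a-n}}n,\qquad b_n(a)=u_n(a)-G^nu_n(a-n).$$
Then $2u_{2n}(a)=u_n(a)+G^nu_n(a-n)$. The $L^2$ norms do not depend on $a$. The parallelogram law and $\|G\|\le1$ give
$$4\|u_{2n}\|_2^2+\|b_n\|_2^2\le4\|u_n\|_2^2 .$$
Since $\|u_1\|_2=\|r\|_2$, telescoping yields
$$\sum_n\|b_n\|_2^2\le4\|r\|_2^2 . \tag{6}$$

Fix $\tau$. For $n\le\tau$, put $f_n(a)=u_n(a)-G^au_\tau(0)$. Let $f_n^*$ and $b_n^*$ be the maxima of $|f_n(a)|$ and $|b_n(a)|$ over $a\in n\mathbb Z\cap[0,\tau]$. We have $f_\tau^*\le b_\tau^*$. For $n<\tau$,
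$$f_n(a)=\begin{cases}f_{2n}(a)+b_n(a)/2,&a/n\text{ even},\\ G^nf_n(a-n)+b_n(a),&a/n\text{ odd}.\end{cases}$$
Thus $f_n^*\le f_{2n}^*+\frac32b_n^*$.

The binary expansion of $t$ splits $(0,t]$ into intervals $(a-n,a]$ of distinct lengths, with $a\in n\mathbb Z$. Summing over these intervals gives $R_t=\sum nG^{t-a}f_n(a)$. Consequently
$$R^*_\tau\le\sum_{n\le\tau}nf_n^*\le3\sum_{n\le\tau}nb_n^* .$$
Each maximum $b_n^*$ has at most $2\tau/n$ terms, so $\|b_n^*\|_2\le(2\tau/n)^{1/2}\|b_n\|_2$. Hence
$$\tau^{-1}\|R^*_\tau\|_2\le3\sqrt2\sum_{n\le\tau}(n/\tau)^{1/2}\|b_n\|_2 .$$
Apply Young's inequality and (6), noting that $6\sqrt2/(1-2^{-1/2})<30$. ∎

*The $L^2$ bound.* It suffices to consider sequences of models with $L\to\infty$ and loss $O(1/L)$. Fix finitely many indices $i$ with $\delta_i>0$. Let $\tau_i$ be the power of two in $[20L2^{-i},40L2^{-i})$. These window lengths are distinct.

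Since $h(\delta_i/2)>2^i$, Lemma A.5 gives $\mathbb EZ_{\tau_i}>\delta_i/32$ for large $L$. The reconstruction term in $Z_{\tau_i}$ has $L^2$ norm at most $\sqrt{\tau_i}\,\|\rho\|_2\to0$. Therefore $\|R^*_{\tau_i}\|_2\ge\delta_i/33$ eventually, and Lemma A.6 gives
$$L^2\|r\|_2^2\ge c\sum_i4^i\delta_i^2 .$$
Enlarge the finite set of indices and apply Lemma A.1(a).

*The $L^1$ bound.* Telescoping gives $R_\tau^*\le\sum_{-\tau\le s<\tau}|r\circ T^s|$. Hence $\mathbb EZ_\tau\le2\tau(\|r\|_1+\|\rho\|_1)$. For each $\delta$ with $h(\delta)>0$, apply Lemma A.5 with $\tau=\lceil20L/h(\delta)\rceil$. ∎

### A.8 Proof of Theorem 3.4

Let $\omega$ be normalized arc length on the unit circle.

**Lemma A.7.** *Let $F$ be an $L\times L$ contraction, $|v|\le1$ and $0<\theta\le1$. Outside a set of $\omega$-measure at most $4\theta$, the matrix $\zeta-F$ is invertible and $|(\zeta-F)^{-1}v|^2\le2L/\theta^2$.*

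*Proof.* Put $\varepsilon=\theta/L$ and $\lambda=1+\varepsilon$. For $|\zeta|=1$,
$$(\lambda\zeta-F)^*(\lambda\zeta-F)=\lambda(\zeta-F)^*(\zeta-F)+\varepsilon(\lambda-F^*F)\succeq\lambda(\zeta-F)^*(\zeta-F)+\varepsilon^2\,\mathrm{Id}.$$
Let $s(\zeta)$ be the least singular value of $\zeta-F$. Taking determinants gives, for almost every $\zeta$,
$$\log\frac{|\det(\lambda\zeta-F)|^2}{|\det(\zeta-F)|^2}\ge L\log\lambda+\log\Big(1+\frac{\varepsilon^2}{\lambda s(\zeta)^2}\Big).$$
All eigenvalues of $F$ lie in the closed unit disc. By Jensen's formula, the left side therefore has integral $2L\log\lambda$. Since $\lambda\le2$,
$$\omega\{s\le\varepsilon\}\le\frac{L\log\lambda}{\log(3/2)}\le3\theta .$$

The Neumann series and Parseval's identity give
$$\int|(\lambda\zeta-F)^{-1}v|^2d\omega\le\frac1{\lambda^2-1}\le\frac1{2\varepsilon} .$$
So the integrand exceeds $1/(2\varepsilon\theta)$ on a set of measure at most $\theta$. Off the two exceptional sets, the resolvent identity gives
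$$|(\zeta-F)^{-1}v|\le(1+\varepsilon/s)\,|(\lambda\zeta-F)^{-1}v|\le\big(2/(\varepsilon\theta)\big)^{1/2}.\qquad∎$$

If $\mu$ is not invertible, Theorem 3.4 follows from the lower bound proved in A.5, which holds for every $L$. Otherwise the Koopman operator $Uf=f\circ T$ is unitary.

The coordinate functions generate the Borel $\sigma$-algebra, so some coordinate $f$ is not Pinsker-measurable. By the Rokhlin–Sinai theorem, its spectral measure has a nonzero absolutely continuous part. Hence there are $a>0$ and $\theta\in(0,1]$, depending only on the system, such that
$$\|\mathbf 1_A(U)f\|_2\ge a\qquad\text{whenever }\omega(A^c)\le4\theta .$$

For an affine 1-Lipschitz decoder, there are a vector $v$ with $|v|\le1$ and a constant $b$ such that
$$\|f-v^\top E-b\|_2\le\|\rho\|_2 .$$
Let $A$ be the good set of Lemma A.7 for $F=G^\top$, with the point $1$ removed. Then $\mathbf 1_A(U)b=0$. Define $g(\zeta)=(\zeta-G^\top)^{-1}v$ on $A$, and $g=0$ elsewhere.

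Write $r^{(1)},\dots,r^{(L)}$ for the coordinates of $r=UE-GE$. The spectral calculus gives
$$\mathbf 1_A(U)(v^\top E)=\sum_{j=1}^Lg_j(U)\,r^{(j)} .$$
The row operator $(g_1(U),\dots,g_L(U))$ has squared norm
$$\Big\|\sum_j|g_j|^2(U)\Big\|\le\sup_\zeta|g(\zeta)|^2\le 2L/\theta^2 .$$
It follows that $a\le\|\rho\|_2+\theta^{-1}\sqrt{2L}\,\|r\|_2$. Therefore $\ell_L^{\rm aff}\ge a\theta/\sqrt{2L}$. ∎
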